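\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\p{\mathbb P}
\def\e{\mathbb E}
\def\bP{\mathbf P}
\def\bE{\mathbf E}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\Cov{\operatorname{Cov}}

\title{Exact asymptotics for downward deviations of the maximum local time of simple random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that simple random walk on $\mathbb Z^d$ visits no site more than $m$ times in $n$ steps. Li and Zheng found its logarithm to first order when $m$ is of order $\log n$. For $d\ge4$ we give an asymptotic equivalent of the probability itself, in terms of its exponential rate, as $m\to\infty$ and uniformly in all $n$. The prefactor is $1$ for $d\ge5$. For $d=4$ it is an explicit logarithmic correction with exponent $1/4$. For $d=3$ we determine exactly when the prefactor tends to $1$; the transition occurs at half the typical maximum.
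\end{abstract}

\section{Introduction}

In its first $n$ steps, a simple random walk on $\mathbb Z^d$, $d\ge3$, spends a time of order $\log n$ at its most visited site \cite{ET}. Li and Zheng recently studied deviations from this behaviour. Using a two-point estimate from \cite{CFRRS}, they obtained an asymptotic equivalent for the upper tail \cite{LZ1}. For the lower tail they obtained the logarithm of the probability to first order. The discrete-time case, which is the harder one, was completed in \cite{LZ2}.

The lower tail counts walks that visit each site at most $m$ times, so it is related to the self-avoiding walk. Series expansions suggest that these walks have the critical exponents of the self-avoiding walk for every $m$ \cite{GBF}; see \cite{BB} for rigorous results in one dimension. For $d\ge5$, the lace expansion shows that weakly and strictly self-avoiding walks have purely exponential growth \cite{BS,HS}. For $d=4$, Bauerschmidt, Brydges and Slade \cite{BBS} proved a logarithmic correction with exponent $1/4$ for the susceptibility of the continuous-time weakly self-avoiding walk. These theorems concern pair interactions, whereas a bound on the local time is a hard constraint on $m+1$ times at once.

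The results of \cite{LZ1,LZ2} leave a stretched exponential factor in the lower tail undetermined. We identify the probability up to a factor $1+o(1)$, and we remove the restriction to logarithmic thresholds.

Let $(S_n)$ be the discrete-time simple random walk on $\mathbb Z^d$, $d\ge3$, and set
\[
\xi(n,x)=\sum_{k=0}^n\mathbf 1_{\{S_k=x\}},\qquad \xi^*(n)=\max_x\xi(n,x).
\]
Let $\gamma$ be the probability of never returning to the origin, $q=1-\gamma$ and $\alpha=-1/\log q$. Then $\xi^*(n)\sim\alpha\log n$ almost surely. For $\beta\in(0,1]$, $u\in\mathbb R$ and $m=\lfloor\beta\alpha\log n+u\rfloor$, the theorem of Li and Zheng reads
\begin{equation}\label{eq:LZ}
\p(\xi^*(n)\le m)=\exp\{-(1+o(1))\gamma nq^m\}.
\end{equation}
For every $m\ge1$, subadditivity gives the existence of
\[
\lambda_m=-\lim_{n\to\infty}n^{-1}\log\p(\xi^*(n)\le m).
\]

\subsection{Main results}

\begin{theorem}[Dimensions $d\ge4$]\label{thm:main}
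As $m\to\infty$, uniformly in $n\ge1$,
\[
\p(\xi^*(n)\le m)=(1+o(1))\,e^{-\lambda_mn}\times
\begin{cases}
\Bigl(1+\dfrac{16\gamma^3}{\pi^2}\,mq^{m-1}\log n\Bigr)^{1/4},&d=4,\\[6pt]
1,&d\ge5.
\end{cases}
\]
Moreover, if $d=4$ and $m$ is fixed and large enough, there is $A_m\in(0,\infty)$ such that
\[
\p(\xi^*(n)\le m)\sim A_m(\log n)^{1/4}e^{-\lambda_mn}\qquad(n\to\infty).
\]
\end{theorem}

\begin{theorem}[Dimension three]\label{thm:three}
Let $d=3$ and $m=m_n\to\infty$. Then $\p(\xi^*(n)\le m)\sim e^{-\lambda_mn}$ if and only if $mq^m\sqrt n\to0$.
\end{theorem}

For the thresholds in \eqref{eq:LZ} we have $mq^m\asymp n^{-\beta}\log n$, which gives the following.

\begin{corollary}
Let $\beta\in(0,1]$, $u\in\mathbb R$ and $m=\lfloor\beta\alpha\log n+u\rfloor$. Then $\p(\xi^*(n)\le m)\sim e^{-\lambda_mn}$ if and only if $d\ge4$ or $\beta>1/2$.
\end{corollary}

The next consequence contains \eqref{eq:LZ}. It also extends the upper tail formula $\p(\xi^*(n)>m)\sim\gamma nq^m$ of \cite{LZ1} to thresholds of polynomial size. Let $b(n)$ equal $\sqrt n$ if $d=3$, $\log(2n)$ if $d=4$, and $1$ if $d\ge5$.

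\begin{corollary}\label{cor:rate}
For $d\ge3$ we have $\lambda_m\sim\gamma q^m$. If $m\to\infty$ and $mb(n)=o(n)$, then $-\log\p(\xi^*(n)\le m)\sim\gamma nq^m$.
\end{corollary}

\begin{remark}[Scope]
For $d=3$ and $\beta\le1/2$ we disprove the purely exponential formula but do not identify the prefactor. For $\beta<1/2$ one expects it to involve a critical exponent of the three-dimensional self-avoiding walk. The number $2de^{-\lambda_m}$ is a connective constant, and we have no closed formula for it. We do not treat continuous time.
\end{remark}

The prefactor measures the cost of joining two paths that each respect the threshold. Two paths conflict at a site if their local times there add up to more than $m$. There are $m$ ways to split the total, so the paths behave like weakly self-avoiding walks with coupling $mq^m$. A first moment bound suffices while $mq^mb(n)$ is small. For $d=4$ and larger $n$, we cut the path into blocks and first impose the constraint only on neighbouring blocks. This gives a rapidly mixing Markov chain in which the remaining conflicts are rare. We compute their effect by inclusion--exclusion, enlarge the blocks, and repeat.

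Several ideas are borrowed. Bubble bounds and finite-memory approximations are standard for self-avoiding walks \cite{BFF,MS}. Grouping monomers and following their excluded volume is a heuristic of polymer physics \cite{dG}. Logarithmic corrections for other four-dimensional walk problems are obtained scale by scale in \cite{Law,SW}. Our local limit theorem uses Bernstein's blocks and Fourier perturbations of a transfer operator as in \cite{Nag}.

Section~\ref{sec:pre} contains the a priori estimates. Section~\ref{sec:three} treats $d=3$ and $d\ge5$, and Section~\ref{sec:four} treats $d=4$. Corollary~\ref{cor:rate} is proved in Section~\ref{sec:cor}.

\section{Preliminaries}\label{sec:pre}

Throughout, $m$ is large and $w=mq^m$. Constants $c,C$ do not depend on $m$ or $n$. Unless stated otherwise, $o(1)$ refers to $m\to\infty$ and is uniform in all other variables.

\subsection{Admissible words}

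A \emph{word} of length $n$ is a sequence of $n$ steps. It occupies $S_0,\dots,S_{n-1}$ and has local times $\xi(x)=\xi(n-1,x)$, displacement $X=S_n$ and radius $X^*=\max_{t\le n}|S_t|$. It is \emph{admissible} if $\xi(x)\le m$ for all $x$. Let $c_n=\p(\xi^*(n-1)\le m)$ be the probability of this event, with $c_0=1$. Let $Q_n$ be the conditional law given it, and $v(n)=Q_n(|X|^2)$.

Subwords of admissible words are admissible, so $c_{s+t}\le c_sc_t$. Put $\lambda=\lambda_m$ and
\[
f(n)=\log c_n+\lambda n,\qquad \rho(n)=\log\frac{c_n^2}{c_{2n}},\qquad \Delta(n)=\max_{s+t\le n}\log\frac{c_sc_t}{c_{s+t}}.
\]
The function $f$ is nonnegative and subadditive, and $f(n)/n\to0$ as $n\to\infty$. Our estimates will give $\lambda=f(1)=o(1)$. Hence the difference between $c_n$ and $c_{n+1}$ is immaterial, and the theorems are statements about $f$.

The measure $Q_{s+t}$ is $Q_s\otimes Q_t$ conditioned on an event of probability at least $e^{-\Delta(s+t)}$. Also
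\begin{equation}\label{eq:tel}
f(n)=\sum_{i=0}^{j-1}2^{-i-1}\rho(2^in)+2^{-j}f(2^jn),
\end{equation}
and this identity remains true if $\lambda$ is replaced by any real number in the definition of $f$.

\begin{lemma}\label{lem:add}
If $|F(s+t)-F(s)-F(t)|\le\eta$ for all integers $s,t\ge0$ with $s+t\le N$, then $|F(t)-tF(N)/N|\le3\eta$ for $0\le t\le N$.
\end{lemma}

\begin{proof}
We may assume $F(N)=0$. Let $M=\max|F|$. Then $|F(t)|\le(M+\eta)/2$ for $t\le N/2$, and $|F(t)|\le|F(N-t)|+\eta$ for all $t$. Thus $M\le(M+3\eta)/2$.
\end{proof}

For $y\ne0$, the probability that the walk ever returns to $\{0,y\}$ is $1-\gamma/(1+t_y)$, where $t_y\le q$ is the probability of hitting $y$ \cite[(4.1)]{CFRRS}. This is at most $2q/(1+q)<\sqrt q$. We fix $\vartheta\in(2q/(1+q),\sqrt q)$.

Let $\Lambda$ be the even sublattice of $\mathbb Z^d$. Frequencies $\theta$ are taken modulo $\{\theta:e^{\mathrm i\theta\cdot x}=1\ \forall x\in\Lambda\}$ and are represented by a point nearest to the origin. We write $\varphi_n(\theta)=Q_n(e^{\mathrm i\theta\cdot X})$.

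\subsection{Heat-kernel bounds and local-time tails under the conditioning}

Let $a=\min(d/2,9/4)$. Let $N_*$ equal $\kappa w^{-2}$ if $d=3$, $e^{m^3}$ if $d=4$, and $\infty$ if $d\ge5$.

\begin{proposition}\label{prop:apriori}
There are constants $\kappa,C_0,C_1,C_2>0$ such that for $1\le n\le N_*$,
\begin{equation}\label{eq:apriori}
\Delta(n)\le C_1wb(n),\qquad \sup_xQ_n(X=x)\le C_0n^{-a},\qquad \sup_{|\theta|\ge C_2n^{-a/d}}|\varphi_n(\theta)|\le\tfrac12.
\end{equation}
If $d\le4$, then also $\|X^*\|_{L^p(Q_n)}\le C(p)\sqrt n$ for every $p$, and $v(n)\ge n/2$. If $d=4$, then $v(n)=(1+o(1))n$.
\end{proposition}

The proof is an induction that uses the next lemma. Given $n$, put
\[
G(x)=\sum_{t=0}^nQ_t(X=x),\qquad Y_i(x)=(\xi(x)-i+1)_+.
\]
If \eqref{eq:apriori} holds up to $n$, then $\|G\|_2^2\le CC_0b(n)$. Also $\|G\|_4$ is bounded, because $3a/4>1$.

\begin{lemma}\label{lem:thick}
Suppose that $n\le N_*$ and that \eqref{eq:apriori} holds up to $n$. Then $c_n\ge e^{-Cq^mn}$. For $s\le n$, $1\le i,j\le m$ and $x\ne y$,
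\begin{align}
Q_s(Y_i(x))&\le(1+o(1))e^{9\Delta(n)}q^{i-1}G(x),\label{eq:one}\\
Q_s(Y_i(x)Y_j(y))&\le C(G(x)+G(y))G(x-y)\times
\begin{cases}m\vartheta^{i+j}&\text{always},\\ q^{i+j}&\text{if }G(x-y)\le m^{-2}.\end{cases}\label{eq:two}
\end{align}
The same bounds hold if positions are measured from the endpoint of the word.
\end{lemma}

\begin{proof}
Let $\lambda'=-n^{-1}\log c_n$. Lemma~\ref{lem:add} gives $|\log c_t+\lambda't|\le3\Delta(n)$ for $t\le n$. Using $c_t\ge1-tq^m$ at $t=\min(n,\lfloor q^{-m}/2\rfloor)$, we get $\lambda'\le Cq^m$.

Give a word of length $t\le n$ the multiplicative weight $e^{\lambda't}(2d)^{-t}$. Admissible words with displacement $x$ have total weight at most $e^{3\Delta(n)}G(x)$. Those longer than $q^{-m/2}$ contribute $O(q^{m/4})$, and for the shorter ones $e^{\lambda't}=1+O(q^{m/2})$. So admissible excursions from $x$ to $x$ have total weight at most $q+o(1/m)$. Those from $x$ to $\{x,y\}$ have total weight at most $\vartheta$.

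The variable $Y_i(x)$ counts the visits to $x$ that are followed by at least $i-1$ returns. Cut the word at these $i$ visits, and require only that each piece be admissible. The length of the last piece is determined by the others, so its total weight is at most $e^{3\Delta(n)}$. Dividing by $c_se^{\lambda's}$ gives \eqref{eq:one}.

To bound $Q_s(\xi(x)=i,\xi(y)=j)$, cut at all visits to $\{x,y\}$. At least one excursion switches between the two sites, and a switch has weight at most $CG(x-y)$. Choosing the place of one switch and bounding every other excursion by $\vartheta$ gives the first bound in \eqref{eq:two}. There are at most $2(2m)^{l-1}$ orders of visits with $l$ switches, and summing over $l\ge1$ gives the second. Summing over the values of $\xi(x)$ and $\xi(y)$ proves \eqref{eq:two}. For the last assertion, exchange the roles of the first and last pieces.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
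We first choose $C_0,C_2$ large, in particular so that the last two bounds in \eqref{eq:apriori} hold for the unconditioned walk. We then choose $C_1$, a large integer $K$, a large $n_0$, a small $\kappa$, and finally $m$. For $n\le n_0\le m$ the conditioning is void. Suppose that $n>n_0$ and that \eqref{eq:apriori} holds up to $n-1$.

If the concatenation of two admissible words is inadmissible, then for some $i\in[1,m]$ a site is occupied at least $i$ times by the first and at least $m+1-i$ times by the second. So for $s+t=n$ with $s,t\ge1$, \eqref{eq:one} gives
\[
1-\frac{c_n}{c_sc_t}\le4mq^{m-1}\|G\|_2^2\le CC_0wb(n).
\]
This proves the bound on $\Delta(n)$.

Let $d\le4$, and cut the word into two halves. Suppose that the even moments of one coordinate of their displacements are bounded by those of centred Gaussians with variances $s_1$ and $s_2$. Odd moments vanish, so the same holds for the whole word with variance $e^{\Delta(n)}(s_1+s_2)$. The sum
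\[
\sum_{j\le\log_2n}\Delta(\lceil2^{-j}n\rceil)^{1/2}
\]
is small with $\kappa$ if $d=3$, and is $o(1)$ if $d=4$. Iteration therefore gives $\|X\|_{L^p(Q_n)}\le C(p)\sqrt n$. By Cauchy--Schwarz,
\[
v(n)=v(\lfloor n/2\rfloor)+v(\lceil n/2\rceil)+O(n\Delta(n)^{1/2}),
\]
which gives the claims on $v$. A subword of length $t$ has law at most $2Q_t$, so dyadic chaining gives the bound on $X^*$.

Now let $d\ge3$ be arbitrary, and cut the word into $K$ pieces of lengths $t\in[n/2K,2n/K]$. Every characteristic function satisfies $1-|\varphi(2\theta)|^2\le4(1-|\varphi(\theta)|^2)$. With \eqref{eq:apriori} this gives
\begin{equation}\label{eq:char}
|\varphi_t(\theta)|\le\exp\{-c'\min(1,t^{2a/d}|\theta|^2)\},\qquad c'=c'(C_2).
\end{equation}
On the ball $|\theta|\le c(n/K)^{-a/d}$, the product of the $K$ factors $|\varphi_t|$ is at most $\exp(-cn^{2a/d}|\theta|^2)$, with $c$ depending only on $d$. For $d\le4$ this follows from the moment bounds by Taylor expansion. For $d\ge5$ it follows from \eqref{eq:char}, since $2a/d<1$ and $K$ is large. Outside the ball, each factor is at most $e^{-c''}$ with $c''=c''(C_2)>0$.

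Since $|\varphi_n|$ exceeds the product by at most $2K\Delta(n)$, the third bound in \eqref{eq:apriori} follows. Fourier inversion, with Parseval's identity for two of the factors, gives
\[
\sup_xQ_n(X=x)\le Cn^{-a}+2e^{-c''(K-2)}C_0(2K/n)^a\le C_0n^{-a}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
If $m^{20}\le n\le N_*$ and $1\le i\le m-\sqrt m$, then the sum of $Q_n(Y_i(x))$ over $x$ of either parity is at least $(1-o(1))nq^{i-1}/2$.
\end{lemma}

\begin{proof}
Let $s=2m^{10}$. Let $E_t$ be the event that the walk returns to $S_t$ at least $i-1$ times before time $t+s$. A finite excursion is longer than $s/m$ with probability $O((s/m)^{-1/2})$, so $\p(E_t)=(1-o(1))q^{i-1}$. Let $Z$ count the $t\le n-s$ in one residue class modulo $s$ for which $E_t$ occurs. These events are independent under $\p$. By Jensen's inequality and Lemma~\ref{lem:thick},
\[
-Q_n(Z)/m\le\log Q_n(e^{-Z/m})\le Cq^mn-(1-e^{-1/m})\e Z.
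\]
Since $mq^mn=o(\e Z)$, we get $Q_n(Z)\ge(1-o(1))\e Z$. Now sum over the classes of the given parity.
\end{proof}

\section{Proof of Theorem~\ref{thm:three} and of Theorem~\ref{thm:main} for $d\ge5$}\label{sec:three}

\subsection{Upper bound}

If $d\ge5$, then \eqref{eq:tel} with $j\to\infty$ and Proposition~\ref{prop:apriori} give $0\le f(n)\le C_1w$ for all $n$. This proves Theorem~\ref{thm:main} for $d\ge5$.

For the rest of this section $d=3$. We show that for some $\kappa'>0$,
\begin{equation}\label{eq:up3}
f(n)\le Cw\sqrt n\qquad(n\le\kappa'w^{-2}).
\end{equation}
Let $N\le\kappa'w^{-2}$. By Proposition~\ref{prop:apriori} and the Paley--Zygmund inequality, the event
\[
\mathcal G=\{X\cdot e_1\ge c\sqrt N,\ X^*\le\sqrt N/c\}
\]
has $Q_N$-probability at least $c$. Concatenate $k$ independent words with law $Q_N(\cdot\mid\mathcal G)$. Words whose indices differ by at least $M=\lceil3/c^2\rceil$ are disjoint. So the result is admissible if every run of $M$ consecutive words is admissible.

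A given run is inadmissible with probability at most $c^{-M}M\Delta(MN)$, which is below $1/(8M)$ if $\kappa'$ is small. Each run is independent of all but $2M-2$ others. By the Lov\'asz local lemma, all runs are admissible with probability at least $(1-1/2M)^k\ge2^{-k}$. Hence $c_{kN}\ge(c\,c_N/2)^k$, and letting $k\to\infty$ gives $f(N)\le C$. Now apply \eqref{eq:tel} with the largest $j$ such that $2^jn\le\kappa'w^{-2}$. This gives $f(n)\le Cw\sqrt n+Cw^2n$, and hence \eqref{eq:up3}.

\subsection{Lower bound}

Fix a small $\varepsilon>0$ and let $k=\lfloor\varepsilon^2w^{-2}\rfloor$. It remains to show that $f(n)\ge c\varepsilon$ for all $n\ge k$ when $m$ is large.

\smallskip\noindent\textbf{Step 1: Reduction to length $k$.}
View a word with law $Q_N$ from a uniformly chosen time, and let $N\to\infty$ along a subsequence. This gives a stationary sequence of steps whose $t$-step marginal $\nu_t$ is carried by admissible words. Let $H_t=H(\nu_t\mid\p)$ be its relative entropy with respect to $t$ steps of the walk. By stationarity, $H_t$ is convex in $t$. Relative entropy with respect to a product measure is superadditive over disjoint windows and convex in the measure. Since $H(Q_N\mid\p)=-\log c_N$, this gives $H_t\le\lambda t$.

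Thus $\mathcal E_t=\lambda t-H_t$ is concave and nonnegative, and so nondecreasing. Moreover $f(t)=\mathcal E_t+H(\nu_t\mid Q_t)$. For $n\ge k$ we obtain
\begin{equation}\label{eq:ent}
f(n)\ge\mathcal E_k\ge2\mathcal E_k-\mathcal E_{2k}=H(\nu_{2k}\mid\nu_k\otimes\nu_k)\ge\nu_k\otimes\nu_k(\omega\omega'\text{ is inadmissible}).
\end{equation}
Also $H(\nu_k\mid Q_k)\le f(k)\le C\varepsilon$ by \eqref{eq:up3}. By Pinsker's inequality, the set $\mathcal A=\{\nu_k\ge Q_k/2\}$ satisfies $Q_k(\mathcal A^c)\le C\sqrt\varepsilon$.

\smallskip\noindent\textbf{Step 2: A second moment estimate.}
Let $\omega,\omega'$ be independent with law $Q_k$, and measure positions from their junction. Put
\[
Z=\sum_x\sum_{m/3\le i\le2m/3}Y_i(x)Y'_{m+1-i}(x).
\]
If $Z>0$, then $\omega\omega'$ is inadmissible. The functions $q^{1-i}\e Y_i$ and $q^{i-m}\e Y'_{m+1-i}$ are at most $(1+C\varepsilon)G$, and by Lemma~\ref{lem:lower} each has mass at least $(1-o(1))k$. As $G$ has mass $k+1$, their minimum has mass at least $k/2$. Since $\sum_x|x|^2G(x)\le Ck^2$, half of this mass lies in a ball of radius $C\sqrt k$. Cauchy--Schwarz gives $\e Z\ge cw\sqrt k\ge c\varepsilon$.

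Call $x\ne y$ close if $G(x-y)>m^{-2}$. Each $x$ is close to at most $Cm^8$ sites, because $\|G\|_4\le C$. By \eqref{eq:one},
\[
\e[Y_i(x)Y_j(x)]\le C(1+|i-j|)q^{\max(i,j)}G(x),\qquad \e[Y_i(x)Y_j(y)]\le Cmq^{\max(i,j)}.
\]
Separating equal, close and other pairs of sites, and using \eqref{eq:two}, we find
\[
\e Z^2\le Cw\|G\|_2^2+m^C\vartheta^{2m}\|G\|_2^2+Cw^2\|G\|_2^4\le C\varepsilon.
\]
Next, $\e[Z\mid\omega]\le C\sum_{x,i}q^{m-i}G(x)Y_i(x)$. Treating equal and close pairs together gives
\[
\e\bigl[\e[Z\mid\omega]^2\bigr]\le m^Cq^{4m/3}\|G\|_2^2+Cw^2\|G\|_2^4\le C\varepsilon^2,
\]
and the same holds for $\omega'$. Therefore $\e[Z;\,\omega,\omega'\in\mathcal A]\ge c\varepsilon-C\varepsilon^{5/4}\ge c\varepsilon/2$. By Cauchy--Schwarz, the event $\{Z>0,\ \omega,\omega'\in\mathcal A\}$ has probability at least $c'\varepsilon$. The right side of \eqref{eq:ent} is then at least $c'\varepsilon/4$. This proves Theorem~\ref{thm:three}.\qed

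\section{Proof of Theorem~\ref{thm:main} for $d=4$}\label{sec:four}

\subsection{The running coupling and chains of blocks}

Set
\[
g_0=\frac{4\gamma^3}{\pi^2}mq^{m-1},\qquad A(n)=(1+4g_0\log n)^{1/4},\qquad \bar g(n)=g_0A(n)^{-4}.
\]
We must show that $f(n)=\log A(n)+o(1)$.

Two words placed in $\mathbb Z^4$ \emph{clash} if some site is occupied by both, and more than $m$ times in total. Their excluded volume is the symmetric quantity
\[
V(\omega,\omega')=2\,\#\{x\in\Lambda:\ \omega\text{ started at }0\text{ clashes with }\omega'\text{ started at }x\}.
\]
With $W(n,n')=Q_n\otimes Q_{n'}(V)$, define
\[
D(n)=\frac{v(2n)-v(n)}{4n},\quad
\Theta(n)=\frac{W(2n,2n)-2W(2n,n)+W(n,n)}{n^2},\quad
\Gamma(n)=\frac{\Theta(n)}{(2\pi D(n))^2}.
\]
The differences remove the effect of the ends of the words. The number $\Gamma(n)$ is the effective coupling at length $n$.

\smallskip\noindent\emph{Parameters.}
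Fix a small absolute constant $\varepsilon$. Let $\delta=\varepsilon^3$, and let $p$ be the least even integer above $\varepsilon^{-5}$. At a scale $\tau$ we write
\[
g=\bar g(\tau),\qquad \sigma^2=\tau A(\tau)/4,\qquad \eta=g^{0.98}.
\]
We let $\ell,r_0,R,L$ be the least powers of two above
\[
g^{-\varepsilon^4},\qquad g^{-\varepsilon^3},\qquad g^{-\varepsilon^2},\qquad g^{-\varepsilon},
\]
respectively. The scales are $\tau_0=2^{m^2}$ and $\tau_{j+1}=L\tau_j$, with $L$ computed at $\tau_j$. On $[\tau,L^4\tau]$, both $A$ and $\bar g$ vary by a factor $1+o(1)$.

All constants are uniform in the scale. Constants $c,C$ in exponents are absolute, while multiplicative constants may depend on $\varepsilon$. Thus $\ell^C\ll r_0^c$, $r_0^C\ll R^c$, $R^C\ll L^c$ and $L^C\ll g^{-c}$. A quantity is \emph{negligible} if it is $O(g^{c/\varepsilon})$. It remains so after multiplication by $g^{-C}$. Note that $e^{-c\ell}$ and $\tau^{-1}$ are smaller than every power of $g$, that $\log\tau\le1/g$, and that $\tau/4\le\sigma^2\le\tau/g$.

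\smallskip\noindent\emph{Chains.}
A \emph{chain} at scale $\tau$ is a word cut into blocks $\omega_1,\dots,\omega_k$ of length $\tau$, except that the first and last may be shorter. It is \emph{regular} if they are not shorter. Its law $\bP$ is obtained from independent blocks with laws $Q_t$ by conditioning every word $\omega_i\omega_{i+1}$ to be admissible. Conditioning further on the whole word being admissible gives $Q_n$, where $n$ is the total length. We write $X_i$ and $X_i^*$ for the displacement and radius of $\omega_i$, and $X_I=\sum_{i\in I}X_i$.

Let $Q=Q_\tau$, and regard $T(\omega,\omega')=\mathbf 1\{\omega\omega'\text{ is admissible}\}$ as a kernel on $L^2(Q)$. A regular chain has normalising constant $Z_k=\langle1,T^{k-1}1\rangle$. The scale $\tau$ is \emph{good} if the following hold.

\begin{itemize}
\item[(H1)] There are $\mu\ge g$ and functions $0\le\psi,\tilde\psi\le g^{-1}$ with $\langle\tilde\psi,\psi\rangle=1$ such that $|\mu^{-k}T^k-\psi\otimes\tilde\psi|\le g^{-2}e^{-k}$ pointwise for all $k\ge1$.
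\item[(H2)] For $s,t\le\tau$, we have $\|X^*\|_{L^p(Q_t)}\le\ell\sigma$ and $\|V\|_{L^p(Q_s\otimes Q_t)}\le\ell g\sigma^4$.
\item[(H3)] We have $e^{\Delta(\tau)}\le g^{-1}$, $\sup_xQ(X=x)\le\ell\tau^{-2}$, and $\sup_xQ_t(X=x)\le g^{-2}t^{-2}$ for $t\le\tau$.
\item[(H4)] A chain of at most $R$ blocks is inadmissible with probability at most $g^{0.99}$.
\item[(H5)] Let $K_r(\theta)=\mu^{-r-1}T(e^{\mathrm i\theta\cdot X}T)^r$ and $h=\lceil r_0^{3/4}\rceil$. If $\sigma|\theta|\ge r_0^{-1/4}$, then $K_h(\theta)$ has operator norm at most $1/2$.
\item[(H6)] We have $\sigma^2/2\le\sigma_*^2\le2\sigma^2$, with $\sigma_*$ as defined next.
\end{itemize}

Under (H1), $\psi$ and $\tilde\psi$ are right and left eigenfunctions of $T$. The \emph{stationary chain} is the process in which $k$ consecutive blocks have density $\mu^{1-k}\tilde\psi(\omega_1)\prod_iT(\omega_i,\omega_{i+1})\,\psi(\omega_k)$ with respect to $Q^{\otimes k}$. We set $4\sigma_*^2=\sum_{j\in\mathbb Z}\bE[X_0\cdot X_j]$ for this chain. All these laws are invariant under the symmetries of the lattice.

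\subsection{Two key propositions and completion of the proof}

\begin{proposition}\label{prop:flow}
Let $\tau$ be good. For $n=k\tau$ with $L\le k\le L^3$,
\begin{align*}
\rho(2n)-\rho(n)&=\Gamma(n)\log2+O(g^{1+\delta}),\\
\log D(2n)-\log D(n)&=\Gamma(n)\log2+O(g^{1+\delta}),\\
\Gamma(2n)-\Gamma(n)&=-4\Gamma(n)^2\log2+O(g^{2+\delta}).
\end{align*}
Moreover, on the integers in $[L\tau,L^3\tau]$, $\log c_n$ is within $O(\eta)$ of an affine function.
\end{proposition}

\begin{proposition}\label{prop:good}
\textup{(a)} The scale $\tau_0$ is good, and $\Gamma(\tau_1)=(1+o(1))g_0$.

\textup{(b)} Let $\tau$ be good. Suppose that at $\tau'=L\tau$ we have $e^\rho\le2A$, $2/3\le4D/A\le3/2$, $\Gamma\le2\bar g$ and $e^\Delta\le1/\bar g$. Then $\tau'$ is good.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:flow} and~\ref{prop:good}]
For $n\le\tau_1$, Proposition~\ref{prop:apriori} gives $\rho(n)=o(1)$ and $4D(n)=1+o(1)$. Suppose that $\tau_0,\dots,\tau_j$ are good. Then the recursions of Proposition~\ref{prop:flow} hold at all powers of two in $[\tau_1,\tau_{j+2}]$.

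As long as $\bar g/2\le\Gamma\le2\bar g$, each doubling increases $1/\Gamma$ by $4\log2+O(\bar g^\delta)$, and it increases $1/\bar g$ by $4\log2$. Hence $\Gamma=(1+o(1))\bar g$ throughout. Each doubling changes $\rho+\frac14\log\Gamma$ and $\log D+\frac14\log\Gamma$ by $O(\bar g^{1+\delta})$, and $\sum_i\bar g(2^i)^{1+\delta}=O(g_0^\delta)$. So at all powers of two up to $N=\tau_{j+1}$,
\begin{equation}\label{eq:solved}
\rho(n)=\log A(n)+o(1),\qquad 4D(n)=(1+o(1))A(n),
\end{equation}
uniformly in $j$.

Between consecutive powers of two, $\log c_n$ is within $o(1)$ of its linear interpolation. This follows from Lemma~\ref{lem:add} below $\tau_1$, and from Proposition~\ref{prop:flow} above it. By \eqref{eq:tel}, the function $\log c_n-(n/N)\log c_N$ lies in $[0,\log(2A(N))]$ at powers of two up to $N$. It follows that $e^{\Delta(N)}\le CA(N)^2\le1/\bar g(N)$. Proposition~\ref{prop:good} shows that $\tau_{j+1}$ is good, and by induction all scales are good.

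Since $0\le\log A(2^in)-\log A(n)\le ig_0$, equations \eqref{eq:tel} and \eqref{eq:solved} give $f(n)=\log A(n)+o(1)$ at powers of two. Interpolation extends this to all $n$.

Finally, fix a large $m$ and let $n\to\infty$ along powers of two. The recursions show that $\Gamma(n)\log n\to1/4$ and that $\rho+\frac14\log\Gamma$ converges. By \eqref{eq:tel}, $f(n)-\frac14\log\log n$ converges. The interpolation error $O(\eta)$ tends to zero with the scale, so the convergence holds along all integers.
\end{proof}

\subsection{Preliminaries for Propositions~\ref{prop:flow} and~\ref{prop:good}}

In this subsection $\tau$ is good and chains have at most $L^4$ blocks.

\subsubsection{Cutting and mixing}

By (H1), $g^C\mu^k\le Z_k\le g^{-C}\mu^k$. For the lower bound, use $1\ge g\psi$ and $1\ge g\tilde\psi$. The normalising constant of an irregular chain lies between $e^{-2\Delta(\tau)}Z_k$ and $Z_{k-2}$, where $Z_j=1$ for $j\le0$. So it obeys the same bounds. We use two consequences repeatedly.

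\smallskip\noindent\emph{Cutting.}
If a chain is cut between two blocks, its law is at most $g^{-C}$ times the product of the laws of the two resulting chains. By (H3), the same holds when a single block is cut in two. Let $V_{ij}$ be the excluded volume of two distinct blocks, from one chain or from two independent chains. Since $g^{-C/p}\le\ell^{1/2}$, (H2) gives
\[
\|X_i^*\|_p\le\ell^{3/2}\sigma,\qquad \|V_{ij}\|_p\le\ell^{3/2}g\sigma^4.
\]
Thus, outside an event of negligible probability,
\begin{equation}\label{eq:typ}
X_i^*\le\ell^2\sigma\quad\text{and}\quad V_{ij}\le\ell^2g\sigma^4\qquad\text{for all }i,j.
\end{equation}
We always have $V_{ij}\le2\tau^2\le32\sigma^4$. If the first block of a chain has odd length, we define $V_{1j}$ with odd shifts. Deleting the first step of that block changes $V_{1j}$ by at most $2\tau$, so the same bounds hold.

\smallskip\noindent\emph{Mixing.}
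Integrating out a gap of $j\ge\ell$ blocks produces $T^{j+1}$, which (H1) allows us to replace by $\mu^{j+1}\psi\otimes\tilde\psi$. After this replacement, groups of blocks separated by such gaps are independent. A group separated from both ends has the stationary law, and the law of a group separated from one end does not depend on where that end is. The error is at most $e^{-\ell/2}$ in total variation. It is also at most $e^{-\ell/2}$ pointwise in the joint density of any $p$ blocks with respect to the product of their laws $Q_t$, because $g^{-Cp}e^{-\ell}\le e^{-\ell/2}$.

\begin{lemma}\label{lem:mom}
For an interval $I$ of blocks, in a finite or a stationary chain,
\begin{equation}\label{eq:mom}
\bE|X_I|^2=4|I|\sigma_*^2+O(\ell^C\sigma^2),\qquad \|X_I\|_p\le C\bigl(|I|^{1/2}+\ell^C|I|^{1/p}\bigr)\sigma.
\end{equation}
In a finite chain, the mean number of sites occupied by two or more blocks is at most $g^{-C}$. The probability that some site is occupied by three blocks is at most $g^{-C}/\tau$.
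\end{lemma}

\begin{proof}
Each $\bE[X_i\cdot X_j]$ is $O(\ell^3\sigma^2)$. It is $O(e^{-|i-j|/2}\sigma^2)$ when $|i-j|>\ell$, and away from the ends it has its stationary value up to a negligible multiple of $\sigma^2$. This gives the first formula, without using (H4)--(H6).

For the second, remove $\ell^C$ blocks at the ends of $I$. Divide the rest into stretches whose common length is a fixed power of $\ell$, large enough that the second moment of each is at most $C\sigma^2$ times its length. Treat the odd-numbered and even-numbered stretches separately. The $p$-th moment is a sum of terms involving at most $p$ blocks, so by mixing we may take these stretches to be independent. The claim follows from Rosenthal's inequality for independent centred variables $\zeta_i$:
\[
\Bigl\|\sum\zeta_i\Bigr\|_p\le C(p)\Bigl[\Bigl(\sum\|\zeta_i\|_2^2\Bigr)^{1/2}+\Bigl(\sum\|\zeta_i\|_p^p\Bigr)^{1/p}\Bigr].
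\]

A time interval of length $t$ contains a piece of length at least $(t\wedge\tau)/2$ inside one block. Cutting out such pieces and using (H3), we get for $t_1<t_2<t_3$
\begin{align*}
\bP(S_{t_1}=S_{t_2})&\le g^{-C}((t_2-t_1)\wedge\tau)^{-2},\\
\bP(S_{t_1}=S_{t_2}=S_{t_3})&\le g^{-C}((t_2-t_1)\wedge\tau)^{-2}((t_3-t_2)\wedge\tau)^{-2}.
\end{align*}
The first bound sums to at most $g^{-C}\log\tau$ over times in different blocks. For times in three different blocks, one of the two differences is at least $\tau/2$, which gives the extra factor $1/\tau$.
\end{proof}

\subsubsection{A conditional local limit theorem}

A \emph{free stretch} in a chain of $k$ blocks is an interval $J\subset[3,k-2]$ of $r\ge r_0$ blocks. Non-adjacent disjoint free stretches are conditionally independent given all other blocks. For $x\in\Lambda$ put
\[
\mathfrak p_r(x)=2(2\pi r\sigma_*^2)^{-2}e^{-|x|^2/(2r\sigma_*^2)},
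\]
and write $K_r(\theta)=\sum_{x\in\Lambda}e^{\mathrm i\theta\cdot x}K_r^x$.

\begin{lemma}\label{lem:llt}
For $r_0\le r\le L^4$, pointwise and with $\nu$ negligible,
\begin{align}
|K_r(\theta)|&\le g^{-C}\exp\{-cr\min(\sigma^2|\theta|^2,r_0^{-3/4})\},\label{eq:decay}\\
|K_r^x-\mathfrak p_r(x)\,\psi\otimes\tilde\psi|&\le\bigl(r^{-2-c}\,\psi\otimes\tilde\psi+\nu\bigr)\sigma^{-4}.\label{eq:llt}
\end{align}
Consequently, condition on all blocks outside a free stretch $J$ of $r$ blocks. Except with negligible probability, the conditional law of $X_J$ differs from $\mathfrak p_r$ by $O(r^{-2-c}\sigma^{-4})$ in the supremum norm, and by $O(r^{-c})$ in total variation.
\end{lemma}

\begin{proof}
First let $r_0^{1/2}\le r\le L^4$. The number $K_r(\theta)(\omega,\omega')$ is the integral of $e^{\mathrm i\theta\cdot X_{[1,r]}}$ against a positive measure on $r$ blocks. Up to a negligible error its mass is $\psi(\omega)\tilde\psi(\omega')$, and its one-block marginals are at most $g^{-C}Q$.

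Choose $s=\lfloor r^{1/4}\rfloor$ stretches of equal length, separated from each other and from $\omega,\omega'$ by gaps of at least $\ell$ blocks, with $O(s\ell)$ blocks in the gaps altogether. Omitting the gaps changes the phase by $O(s\ell^3\sigma|\theta|)$, except on a set of negligible mass. By (H1) we may then replace the stretches by independent stationary ones. Their displacements are symmetric with scalar covariance. Taylor expansion and \eqref{eq:mom} give
\begin{equation}\label{eq:clt}
\bigl|K_r(\theta)-e^{-r\sigma_*^2|\theta|^2/2}\,\psi\otimes\tilde\psi\bigr|\le\ell^Cr^{-1/4}(1+r\sigma^2|\theta|^2)^2\,\psi\otimes\tilde\psi+\nu.
\end{equation}

We always have $|K_r(\theta)|\le g^{-C}$ and $K_{r+r'+1}=K_re^{\mathrm i\theta\cdot X}K_{r'}$. For $\sigma|\theta|\ge r_0^{-1/4}$, iterating (H5) gives \eqref{eq:decay}. For $0<\sigma|\theta|\le r_0^{-1/4}$, let $r_1=\lceil20/(\sigma|\theta|)^2\rceil$. If $r_1\le r$, then \eqref{eq:clt} gives
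\[
|K_{r_1}(\theta)|\le\tfrac14(\psi+2\sqrt\nu)\otimes(\tilde\psi+2\sqrt\nu).
\]
The two functions on the right have scalar product at most $2$. Iteration yields $|K_r(\theta)|\le g^{-C}e^{-cr\sigma^2|\theta|^2}$, which is also trivially true if $r_1>r$. This proves \eqref{eq:decay}.

We now invert the Fourier transform. The region $r\sigma^2|\theta|^2\le r^{1/20}$ gives the main term by \eqref{eq:clt}, with error $(\ell^Cr^{-2-1/20}\psi\otimes\tilde\psi+\nu)\sigma^{-4}$. Elsewhere $\|K_{r-4}(\theta)\|$ is negligible by \eqref{eq:decay}, and
\[
|K_r(\theta)(\omega,\omega')|\le\|K_1(\theta)(\omega,\cdot)\|_2\,\|K_{r-4}(\theta)\|\,\|K_1(\theta)(\cdot,\omega')\|_2.
\]
By Parseval's identity and (H3), the square of each outer factor has integral at most $g^{-C}\sigma^{-4}$. This proves \eqref{eq:llt}.

If $\omega,\omega'$ are the blocks adjacent to $J$, the conditional law of $X_J$ is $K_r^x(\omega,\omega')/K_r(0)(\omega,\omega')$. The joint density of $\omega,\omega'$ is at most $g^{-C}K_r(0)$, so the event $\psi(\omega)\tilde\psi(\omega')\le\sqrt\nu$ has negligible probability. This gives the bound in the supremum norm. Summing it over $|x|\le\sigma\sqrt r\log r$ gives the bound in total variation.
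\end{proof}

\subsubsection{Probabilities of clashes}

In one chain, let $\cC_{ij}$, $j\ge i+2$, be the event that blocks $i$ and $j$ clash. We also consider two independent chains with $k$ and $k'$ blocks, in which only the last blocks may be short. If they start at $0$ and at $x\in\Lambda$, let $\cC_{ij}(x)$ be the event that block $i$ of the first clashes with block $j$ of the second.

In both settings, a clash at $(i,j)$ is \emph{leading} if there is no clash at a lexicographically smaller pair within sup-distance $R$. We mark the corresponding events with a star. If there is a clash then there is a leading one, and distinct leading clashes are more than $R$ apart. Let $\cN$ and $\cN_x$ be the numbers of leading clashes in the two settings. By Lemma~\ref{lem:mom}, up to negligible probability a chain is admissible exactly when $\cN=0$.

The variable $V^*_{ij}=2\sum_{x\in\Lambda}\mathbf 1_{\cC^*_{ij}(x)}\le V_{ij}$ depends only on the blocks within distance $R$ of $i$ and of $j$. Let $\Theta_*$ be its mean for two stationary chains, and put
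\[
g_*=\Theta_*/(2\pi\sigma_*^2)^2\le C\ell^2g.
\]
An index is in the \emph{bulk} if it is more than $2R$ away from both ends of its chain.

\begin{lemma}\label{lem:self}
In one chain, with $r=j-i$, the following hold.
\begin{itemize}
\item[(i)] If $r\ge2r_0$, then $\bP(\cC_{ij})\le\ell^Cgr^{-2}$.
\item[(ii)] If $r\ge L^{1/4}$ and $i,j$ are in the bulk, then $\bP(\cC^*_{ij})=(g_*+O(gL^{-c}))r^{-2}$.
\item[(iii)] We have $\bE\cN\le\eta/2$ and $\bE[\cN(\cN-1)]\le\eta^2$. In particular, the chain is inadmissible with probability at most $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take a free stretch $J$ of at least $r/2$ blocks strictly between $i$ and $j$. Given the other blocks, $\cC_{ij}$ confines $X_J$ to a set of $V_{ij}/2$ points. Apply \eqref{eq:typ} and Lemma~\ref{lem:llt}.

(ii) Take $J=(i+R,j-R)$. Given the other blocks, $\cC^*_{ij}$ says that $X_J$ lies in a set of exactly $V^*_{ij}/2$ points of $\Lambda$. Here $V^*_{ij}$ is computed from the two groups of blocks around $i$ and $j$. On \eqref{eq:typ}, these points are within distance $R^C\sigma$ of the origin. So each has conditional probability $2(2\pi r\sigma_*^2)^{-2}(1+O(L^{-c}))$. By mixing, $\bE V^*_{ij}$ equals $\Theta_*$ up to a negligible multiple of $\sigma^4$.

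(iii) For $r<2r_0$, mixing lets us compute $\bP(\cC_{ij})$ in a chain of at most $R$ blocks. So (H4) and (i) give $\bP(\cC_{ij})\le2g^{0.99}$ for all pairs, and this bounds $\bE\cN$.

Now let $(i,j)$ and $(i',j')$ be more than $R$ apart. Suppose that one of the intervals $[i,j]$, $[i',j']$ contains $2r_0$ consecutive indices outside the other. Take a free stretch among these indices, not containing $i,j,i',j'$. Given the other blocks, one clash is determined, and the other has conditional probability at most $\ell^Cg$ as in (i). If there are no such indices, then both intervals are shorter than $2r_0$ and they are more than $R/2$ apart, so mixing applies. In both cases $\bP(\cC_{ij}\cap\cC_{i'j'})\le5g^{1.98}$. Summing over the at most $L^{16}$ choices completes the proof.
\end{proof}

\begin{lemma}\label{lem:cross}
For two chains and $(i,j)\ne(i',j')$, put
\[
\Pi=2\sum_{x\in\Lambda}\bP\bigl(\cC^*_{ij}(x)\cap\cC^*_{i'j'}(x)\bigr),\qquad s=|i-i'|+|j-j'|,\qquad s_-=\min(|i-i'|,|j-j'|).
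\]
\begin{itemize}
\item[(i)] We have $\Pi\le\ell^Cg^2\sigma^4s^{-2}$. If $s_-\ge2r_0$, the event that one of the chains is inadmissible contributes at most $\ell^Cg^2\eta\sigma^4$ to $\Pi$.
\item[(ii)] If $s_-\ge L^{1/4}$ and all four indices are in the bulk, then $\Pi=(\Theta_*g_*+O(g^2\sigma^4L^{-c}))s^{-2}$.
\item[(iii)] We have $\sum_x\bE\binom{\cN_x}3\le L^Cg^3\sigma^4$.
\item[(iv)] For every interval $I$, we have $\bigl\|\sum_{i\in I}\sum_{j\le k'}(V^*_{ij}-\bE V^*_{ij})\bigr\|_p\le R^C(k+k')|I|^{1/2}g\sigma^4$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace the sum over $x$ by a sum over the relative position of blocks $i$ and $j$. A clash there allows $V_{ij}/2\le16\sigma^4$ values. So events of negligible probability contribute a negligible multiple of $\sigma^4$.

(i) We may assume $s>R$. Take a free stretch of at least $s/4$ blocks between $i$ and $i'$, or between $j$ and $j'$. Given the other blocks and the relative position at $(i,j)$, the second clash has probability at most $\ell^Cgs^{-2}$. This gives the first bound. If $s_-\ge2r_0$, we can take a free stretch in either chain and condition on the whole of the other. Lemma~\ref{lem:self}(iii) then gives the second bound.

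(ii) Take free stretches $J,J'$ in the two chains, filling the space between the $R$-neighbourhoods of the marked indices. By Lemma~\ref{lem:llt}, the conditional law of $\pm X_J\pm X'_{J'}$ is within $O(L^{-c}s^{-2}\sigma^{-4})$ of $\mathfrak p_s$ at every point. Here we use the supremum bound for the longer stretch and the total variation bound for the shorter one. There are $(V^*_{ij}/2)(V^*_{i'j'}/2)$ choices for the two relative positions. On \eqref{eq:typ}, each prescribes a value of $\pm X_J\pm X'_{J'}$ of norm at most $R^C\sigma$. By mixing, the mean of $V^*_{ij}V^*_{i'j'}$ is $\Theta_*^2$ up to a negligible multiple of $\sigma^8$. So the main term is $\Theta_*^2(2\pi s\sigma_*^2)^{-2}$, as claimed.

(iii) Consider three pairs of indices $P_1,P_2,P_3$ that are mutually more than $R$ apart. In one of the chains, two consecutive marked indices differ by more than $R/2$. So a free stretch $J_1$ separates one pair, say $P_3$, from the other two. In the same way, a free stretch $J_2$ containing no marked index separates $P_1$ from $P_2$. It is disjoint from $J_1$ and not adjacent to it. Fix the other blocks and the relative position at $P_1$. The clash at $P_2$ confines $X_{J_2}$, and the clash at $P_3$ then confines $X_{J_1}$. Each costs a factor $\ell^Cg$. Now sum over the indices.

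(iv) Split the sum according to the value of $j-i$ and the residue of $i$ modulo $4R$. This gives at most $4R(k+k')$ sums of at most $|I|$ terms. The terms are bounded by $32\sigma^4$, so by mixing those in one sum may be taken to be independent. Apply Rosenthal's inequality to each sum.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flow}}

Let $\zeta=R^{-1/2}$. In Steps 1--3, chains are regular and have between $L$ and $L^4$ blocks.

Suppose that $|F|\le L^C$ outside an event of negligible probability, and that $\|F\|_2\le g^{-C}$. Since $0\le\cN-\mathbf 1_{\{\cN\ge1\}}\le\cN(\cN-1)$, Lemma~\ref{lem:self}(iii) gives
\begin{equation}\label{eq:cond}
\bE[F\mid\text{admissible}]=\bE F-\Cov(F,\cN)+O(g^{1.9}).
\end{equation}
For two independent chains, the same holds with $\cN+\cN'$ in place of $\cN$.

Call a term attached to a position $i$ \emph{local} if it is an expectation or covariance of functions of the blocks within distance $2\sqrt L$ of $i$, formed by a rule that does not depend on $i$ or $k$. By mixing, increasing $k$ by one inserts a term with the stationary value and changes the others negligibly. So each sum of local terms below is affine in $k$, up to a negligible multiple of the relevant power of $\sigma$. For two chains, such a sum is affine in each of $k$ and $k'$. We write $\doteq$ for equality up to the addition of such an affine function.

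\smallskip\noindent\textbf{Step 1: The probability.}
We have
\[
\log c_{k\tau}=k\log c_\tau+\log Z_k+\log\bP(\text{admissible})\doteq-\bE\cN+O(g^{1.9}).
\]
In $\bE\cN=\sum\bP(\cC^*_{ij})$, the terms with $r=j-i\le\sqrt L$ are local. Those with $r>\sqrt L$ and an index outside the bulk sum to $O(R^CgL^{-1/2})$. Each remaining term equals its stationary value $\varpi(r)$ up to a negligible error. By Lemma~\ref{lem:self}(ii), $\varpi(r)=(g_*+O(gL^{-c}))r^{-2}$. Put $\varpi(r)=g_*r^{-2}$ for $r$ too large to occur. Since
\[
\sum_{\sqrt L<r<k}(k-r)\varpi(r)=k\sum_{r>\sqrt L}\varpi(r)-\sum_{r>\sqrt L}\min(k,r)\varpi(r),
\]
we obtain
\begin{equation}\label{eq:cexp}
\log c_{k\tau}\doteq g_*\log k+O(g\zeta).
\end{equation}

\smallskip\noindent\textbf{Step 2: The variance.}
Apply \eqref{eq:cond} to $F=|X_{[1,k]}|^2/\sigma^2$. By mixing, $\bE F$ is a sum of local terms up to a negligible error. For a pair $(i,j)$, let $I=[i-2R,j+2R]\cap[1,k]$.

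If $l\notin I$, the covariance of $X_l\cdot X_{l'}/\sigma^2$ with $\mathbf 1_{\cC^*_{ij}}$ is negligible. Indeed, if $|l-l'|\le R/2$, both blocks are separated from $[i-R,j+R]$. Otherwise the centred variable $X_l$ is separated from everything else. So in $\Cov(|X_{[1,k]}|^2,\mathbf 1_{\cC^*_{ij}})$ we may replace $[1,k]$ by $I$.

For $r\le\sqrt L$, the resulting term is local. For $r>\sqrt L$, a clash forces $|X_I|\le R^C\sigma$ on \eqref{eq:typ}, because blocks $i$ and $j$ share a site. By \eqref{eq:mom}, the covariance is then
\[
-\bP(\cC^*_{ij})\bigl(4r\sigma_*^2+O(R^C\sigma^2)\bigr)
\]
up to a negligible multiple of $\sigma^2$. Summing with Lemma~\ref{lem:self} gives
\begin{equation}\label{eq:vexp}
v(k\tau)\doteq4\sigma_*^2g_*\,k\log k+O(k\sigma^2g\zeta).
\end{equation}
Without the affine correction, \eqref{eq:mom} and \eqref{eq:cond} give $v(k\tau)=4k\sigma_*^2(1+O(\zeta))$.

\smallskip\noindent\textbf{Step 3: The excluded volume.}
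Let $1/2\le k'/k\le2$, and put $\Sigma_l=2\sum_{x\in\Lambda}\binom{\cN_x}l$. If the two whole words clash but no two blocks do, the site responsible is occupied by two blocks of one chain. Lemma~\ref{lem:mom} therefore gives
\begin{equation}\label{eq:many}
V=2\sum_x\mathbf 1_{\{\cN_x\ge1\}}+V^\circ,\qquad 0\le V^\circ\le g^{-C}\tau^2,\qquad \bE V^\circ\le g^{-C}\tau.
\end{equation}
By Bonferroni's inequalities, $V=\Sigma_1-\Sigma_2+O(\Sigma_3+V^\circ)$. The error has mean $O(L^Cg^3\sigma^4)$ by Lemma~\ref{lem:cross}(iii).

We apply \eqref{eq:cond} to $\Sigma_1/(g\sigma^4)$, where $\Sigma_1=\sum V^*_{ij}$. Its mean is a sum of local terms. Consider its covariance with a leading clash $(l,l+r)$ within the first chain. By mixing, only $i\in[l-3R,l+r+3R]$ matters, so the terms with $r\le\sqrt L$ are local. For $r>\sqrt L$, Lemma~\ref{lem:cross}(iv) shows that the sum over these $i$ and all $j$ is within $R^Ck\sqrt r\,g\sigma^4$ of its mean, except with negligible probability. So the covariance is $O(R^Ckr^{-3/2}g^2\sigma^4)$. The sum over $l$ and $r>\sqrt L$ is $O(k^2g^2\sigma^4\zeta)$. The second chain is treated in the same way. Thus
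\[
\bE[\Sigma_1\mid\text{both admissible}]\doteq O(k^2g^2\sigma^4\zeta).
\]

Next, $\bE\Sigma_2=\frac12\sum\Pi$, summed over ordered pairs $(i,j)\ne(i',j')$. A nonzero term has $s>R$. So by Lemma~\ref{lem:cross}(i), the terms with $s_-<2r_0$ sum to $O(k^2\ell^Cg^2\sigma^4r_0/R)$. For the other terms, the same lemma bounds the effect of conditioning. Hence conditioning both chains to be admissible changes $\bE\Sigma_2$ by $O(k^2g^2\sigma^4\zeta)$.

We compare $\sum\Pi$ with $\Theta_*g_*\Phi(k,k')$, where $\Phi(k,k')=\sum s^{-2}$ over the same pairs. In both sums, the terms with $s\le\sqrt L$ are local. The terms with $s>\sqrt L$ that are not covered by Lemma~\ref{lem:cross}(ii) contribute $O(k^2R^Cg^2\sigma^4L^{-1/4})$ to each. Therefore
\begin{equation}\label{eq:Wexp}
W(k\tau,k'\tau)\doteq-\tfrac12\Theta_*g_*\Phi(k,k')+O(k^2g^2\sigma^4\zeta).
\end{equation}
Without the affine correction, the same estimates give $W(k\tau,k'\tau)=kk'(\Theta_*+O(g\sigma^4\zeta))$.

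For $y\in\mathbb R^2$ let $F(y)=(1-|y_1|)_+(1-|y_2|k/k')_+$. Approximating a Riemann sum by its integral gives
\begin{equation}\label{eq:Phi}
\frac{\Phi(2k,2k')}{4kk'}-\frac{\Phi(k,k')}{kk'}=\int_{\mathbb R^2}\frac{F(y/2)-F(y)}{(|y_1|+|y_2|)^2}\,dy+O\Bigl(\frac{\log k}k\Bigr)=4\log2+O\Bigl(\frac{\log k}k\Bigr).
\end{equation}
The integral is evaluated along rays by Frullani's formula.

\smallskip\noindent\textbf{Step 4: The recursions.}
Let $n=k\tau$ with $L\le k\le L^3$. The estimates without affine corrections give
\begin{equation}\label{eq:rough}
\tau D(n)=\sigma_*^2(1+O(\zeta)),\qquad \Gamma(n)=g_*+O(\ell^2g\zeta).
\end{equation}
The affine terms contribute constants to $\rho(k\tau)$, $D(k\tau)$ and $\Theta(k\tau)$. So \eqref{eq:cexp}, \eqref{eq:vexp}, \eqref{eq:Wexp} and \eqref{eq:Phi} yield
\begin{align*}
\rho(2n)-\rho(n)&=g_*\log2+O(g\zeta),\\
\tau\bigl(D(2n)-D(n)\bigr)&=\sigma_*^2g_*\log2+O(\sigma^2g\zeta),\\
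\tau^2\bigl(\Theta(2n)-\Theta(n)\bigr)&=-2\Theta_*g_*\log2+O(\sigma^4g^2\zeta).
\end{align*}
Since $\Gamma=\Theta/(2\pi D)^2$ and $\ell^C\zeta\le g^\delta$, the three recursions follow.

\smallskip\noindent\textbf{Step 5: Arbitrary lengths.}
For $0\le s<\tau$, let $\chi_s(\omega)$ be the probability that a word with law $Q_s$ followed by $\omega$ is admissible. Define $\chi'_s(\omega)$ with the opposite order. By Lemma~\ref{lem:self}(iii), for $0\le s,t<\tau$ and $L\le k\le2L^3$,
\[
c_{s+k\tau+t}=(1+O(\eta))\,c_sc_tc_\tau^k\,\langle\chi_s,T^{k-1}\chi'_t\rangle.
\]
The bracket is at least $g^C\mu^k$. So by (H1) it equals $(1+O(\eta))\mu^{k-1}\langle\chi_s,\psi\rangle\langle\tilde\psi,\chi'_t\rangle$. Thus $c_{s+k\tau+t}$ factorises into a function of $s$, a function of $t$ and an exponential in $k$, up to $1+O(\eta)$. It follows that $F(s)=\log(c_{L\tau+s}/c_{L\tau})$ satisfies $F(s+t)=F(s)+F(t)+O(\eta)$ whenever $s+t\le L^3\tau$. Lemma~\ref{lem:add} completes the proof.\qed

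\subsection{Proof of Proposition~\ref{prop:good}}

\subsubsection{Passing to the next scale}

We prove (b). Primes refer to the scale $\tau'=L\tau$. Subdivide a chain at scale $\tau'$ with at most $L^2$ blocks into a chain at scale $\tau$. Its law $\bP'$ is then $\bP$ conditioned on an event that contains admissibility. This event has probability at least $1-\eta$. In particular $Q_t\le2\bP$ for $t\le\tau'$.

\smallskip\noindent\emph{Proof of} (H2).
By \eqref{eq:mom} and a union bound over at most $L$ blocks, $\|X^*\|_p\le CL^{1/p}\sqrt L\,\sigma\le\ell'\sigma'$. The assumption on $\Gamma$ and \eqref{eq:rough} give $\Theta_*\le Cg\sigma^4$. So $\bE\Sigma_1\le CL^2g\sigma^4$ for two chains of at most $L$ blocks. By Lemma~\ref{lem:cross}(iv), $\|\Sigma_1\|_p$ obeys the same bound. The decomposition \eqref{eq:many} holds for these chains too. It gives $V\le\Sigma_1+V^\circ$ with $\|V^\circ\|_p\le g^{-C}\tau^{2-1/p}$. Hence $\|V\|_p\le CL^2g\sigma^4\le\ell'g'\sigma'^4$.

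\smallskip\noindent\emph{Proof of} (H3).
The bound on $\Delta$ is assumed. Applying \eqref{eq:llt} to the $L-2$ inner blocks gives $\sup_xQ_{\tau'}(X=x)\le C\tau'^{-2}$. For $\tau\le t\le\tau'$, cutting off one block gives
\[
\sup_xQ_t(X=x)\le e^{\Delta(\tau')}\ell\tau^{-2}\le g'^{-2}t^{-2}.
\]

\smallskip\noindent\emph{Proof of} (H4).
Under $\bP'$ there is no clash $\cC_{ij}$ with $j-i\le L$. So Lemmas~\ref{lem:mom} and~\ref{lem:self}(i) bound the probability of inadmissibility by $L^Cg\le g'^{\,0.99}$.

\smallskip\noindent\emph{Proof of} (H1).
Let $B=\langle1,\psi\rangle\langle\tilde\psi,1\rangle/\mu$. For $k\ge L$ we have $Z_k=B\mu^k$ up to a negligible relative error. Hence, for $k\le L^2$,
\[
Z_k'=(1+O(k\eta))Z_{kL}/Z_L^k=(1+O(k\eta))B^{1-k}.
\]
Since $Z_2'=e^{-\rho(\tau')}$, we have $1/2\le B\le3A(\tau')\le g^{-1/4}$. The kernel $U=BT'$ on $L^2(Q')$ satisfies
\begin{equation}\label{eq:U}
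0\le U\le B,\qquad \langle1,U^k1\rangle=1+O(k\eta)\quad(k\le L).
\end{equation}

Put $u_1=U^21$, $u_2=(U^*)^21$ and $E=U^2-u_1\otimes u_2$. By \eqref{eq:U},
\[
\|u_i\|_\infty\le2B,\qquad \|u_i\|_2^2\le4B,\qquad |E|\le4B^2,\qquad \langle u_2,u_1\rangle=1+O(\eta).
\]
Up to a factor $1+O(\eta)$, $U^2$ is the joint density of the first and last blocks of a regular three-block chain under $\bP'$. By mixing under $\bP$, these blocks are independent up to $O(\eta)$ in total variation. So the kernel $E$ has $L^1$ norm $O(\eta)$, and hence Hilbert--Schmidt norm $O(B\sqrt\eta)$. Therefore
\[
|\langle u_2,Eu_1\rangle|\le CB^2\eta,\qquad |\langle u_2,E^ku_1\rangle|\le4B(CB\sqrt\eta)^k\quad(k\ge2).
\]
These quantities are small because $B^3\eta\le g^{0.23}$. This is where the value $1/4$ of the exponent in $A$ is used.

For $|z|\ge e^{-4}$, let $\mathcal R=(z-E)^{-1}$. Then
\[
(z-U^2)^{-1}=\mathcal R+\frac{\mathcal R(u_1\otimes u_2)\mathcal R}{1-\langle u_2,\mathcal Ru_1\rangle},\qquad z\langle u_2,\mathcal Ru_1\rangle=1+O(g^{0.2}).
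\]
By Rouch\'e's theorem, the denominator has exactly one zero $z_0$ in this region. It is simple and real, and $z_0=1+O(g^{0.2})$. The residue is a rank-one projection $\psi'\otimes\tilde\psi'$, which we normalise so that $\|\psi'\|_2=\|\tilde\psi'\|_2\le C\sqrt B$. Integrating over $|z|=e^{-4}$ gives, in operator norm,
\[
\|U^{2k}-z_0^k\,\psi'\otimes\tilde\psi'\|\le CBe^{-4k}\qquad(k\ge0).
\]
The projection is a limit of nonnegative kernels and commutes with $U$. So we may take $\psi',\tilde\psi'\ge0$, and they are right and left eigenfunctions of $U$ with eigenvalue $\sqrt{z_0}$. As $U\le B$, they are bounded by $CB^{3/2}$. Multiplying the last display by $U$ on one side and by $U$ or $U^2$ on the other gives the pointwise bound
\[
|z_0^{-k/2}U^k-\psi'\otimes\tilde\psi'|\le CB^4e^{-k},
\]
which is also clear for $k=1$. This is (H1) with $\mu'=\sqrt{z_0}/B$.

\smallskip\noindent\emph{Proof of} (H5).
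Take a regular chain of $h'+2$ blocks at scale $\tau'$, and let $X_{\rm in}$ be the displacement of its inner blocks. We have $z_0^{h'}=1+o(1)$. So by \eqref{eq:U}, $K'_{h'}(\theta)$ is $1+o(1)$ times the density of the complex measure
\[
\bE'\bigl[e^{\mathrm i\theta\cdot X_{\rm in}};\ (\omega_1,\omega_{h'+2})\in\cdot\,\bigr].
\]
Replacing $\bP'$ by $\bP$ changes this measure by $O(\eta)$ in total variation. If $\sigma'|\theta|\ge r_0'^{-1/4}$, the resulting measure is negligible, by \eqref{eq:decay} with $r=h'L$. So $K'_{h'}(\theta)$ has $L^1$ norm $O(\eta)$. It is bounded by $CB^2$ by \eqref{eq:U}, so its Hilbert--Schmidt norm is $O(B\sqrt\eta)\le1/2$.

\smallskip\noindent\emph{Proof of} (H6).
Take a regular chain of $L$ blocks at scale $\tau'$. Its mean-square displacements under $\bP'$ and $\bP$ agree up to a factor $1+o(1)$. The first formula in \eqref{eq:mom} now applies at both scales. With \eqref{eq:rough}, it gives
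\[
\sigma_*'^2=(1+o(1))L\sigma_*^2=(1+o(1))\tau'D(\tau').
\]
The assumption on $D$ completes the proof of (b).

\subsubsection{The initial scale}

We prove (a). At $\tau=\tau_0$ we have $g\sim g_0\asymp w$ and $\sigma^2\sim\tau/4$. Proposition~\ref{prop:apriori} gives (H3) and the bound on $X^*$ in (H2). It also shows that up to $L^2$ independent blocks form an admissible word with probability at least $1-g^{0.995}$. This gives (H4). The proofs of (H1), (H5) and (H6) above apply with $B=1$ and with independent blocks in place of $\bP$. One uses \eqref{eq:char} in place of \eqref{eq:decay}, and $v(\tau)\sim\tau$ in place of \eqref{eq:rough}.

We turn to the bound on $V$. Let $N_i$ be the number of sites occupied at least $i$ times. Then $V\le2\sum_{i=1}^mN_iN'_{m+1-i}$. By independence, it suffices to prove that
\begin{equation}\label{eq:Ni}
\|N_i\|_{L^p(Q_t)}\le C\tau q^i\qquad(t\le\tau,\ i\le m).
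\end{equation}
Cut the word into at most $M=\lceil q^{-m}\rceil$ pieces of length at most $s=\lceil\tau/M\rceil$. By \eqref{eq:apriori}, the number of sites occupied by two pieces has mean at most $CM\log\tau$. It is at most $\tau$, so its $L^p$ norm is $o(\tau q^m)$. The count $N_i$ for one piece is at most $s$, and its mean is at most $Csq^i$ by \eqref{eq:one}. Any $p$ pieces have joint law at most twice the product law. So the sum of the counts has $p$-th moment at most
\[
Cs^p\sum_{l=1}^p(Mq^i)^l\le C(\tau q^i)^p.
\]
This proves \eqref{eq:Ni}, and $\tau_0$ is good.

It remains to compute $W(n,n')$ for $n,n'\in\{\tau_1,2\tau_1\}$. Let $\mathcal M_x$ be the number of sites occupied more than $m$ times in total when the second word starts at $x$. By \eqref{eq:one} and Lemma~\ref{lem:lower}, for $i\le m-\sqrt m$ the mean of $\sum Y_i$ over either parity class is $(1+o(1))nq^{i-1}/2$. Take first and second differences in $i$. The mean numbers of sites of either parity with $\xi\ge i$ and with $\xi=i$ are then
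\[
(1+o(1))\gamma nq^{i-1}/2\qquad\text{and}\qquad(1+o(1))\gamma^2nq^{i-1}/2,
\]
provided $i\le m-\sqrt m-2$. For all $i\le m$, both are $O(nq^i)$.

Now $\sum_{x\in\Lambda}\mathcal M_x$ counts pairs of sites of equal parity, one in each word, with $\xi=i$ and $\xi'\ge m+1-i$ for some $i\in[1,m]$. All but $O(\sqrt m)$ values of $i$ are covered by the asymptotics above, so
\[
2\sum_{x\in\Lambda}\e\mathcal M_x=(1+o(1))\,\gamma^3mq^{m-1}nn'.
\]
By \eqref{eq:two} and $\vartheta^2<q$,
\[
\sum_x\e[\mathcal M_x(\mathcal M_x-1)]\le m^C\vartheta^{2m}nn'\|G\|_2^2=o(wnn').
\]
Thus $W(n,n')=(1+o(1))\gamma^3mq^{m-1}nn'$, and so $\Theta(\tau_1)=(1+o(1))\gamma^3mq^{m-1}$. Since $D(\tau_1)=1/4+o(1)$, we get $\Gamma(\tau_1)=(1+o(1))g_0$.\qed

\section{Proof of Corollary~\ref{cor:rate}}\label{sec:cor}

We have $f(n)\le Cwb(n)$ for $n\le q^{-m}$. For $d\ne4$ this was shown in Section~\ref{sec:three}. For $d=4$ it follows from \eqref{eq:tel} with $j=m^2$, Proposition~\ref{prop:apriori} and Theorem~\ref{thm:main}. By subadditivity, $f(n)=o(nq^m)$ whenever $mb(n)=o(n)$.

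It remains to identify $\lambda_m$. By \cite[Theorem~1.1]{LZ1}, for $\beta>1$,
\[
\p(\xi^*(n)>\beta\alpha\log n)\sim\gamma nq^{\lfloor\beta\alpha\log n\rfloor}\qquad(n\to\infty).
\]
Take $\beta=2$ and $n=\lceil q^{-m/2}\rceil$, so that the integer part equals $m$. Then
\[
\lambda_m(n+1)=f(n+1)-\log c_{n+1}\sim\gamma nq^m,
\]
and both claims follow.\qed

\end{document}
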